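\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title[Density of plane curves violating the local-global principle]{Density of the counterexamples to the local-global principle among non-singular plane curves}
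\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over every global field and in every degree $n\geq 3$, any everywhere locally soluble non-singular plane curve can be approximated, at any finite set of places, by plane curves which violate the local-global principle. In particular, the counterexamples are Zariski dense in the space $\PP^{N-1}$ of all plane curves of degree $n$, where $N=(n+1)(n+2)/2$. For $n\geq4$ we obtain $\gg B^{N-n}$ counterexamples of height at most $B$. Moreover, every divisor $d>1$ of $n$ is the index of a Zariski dense set of counterexamples, and over a number field this set is not thin. Over $\Q$ we give a single formula for counterexamples of all odd degrees $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

A variety over a global field $k$ \emph{violates the local-global principle} if it has a point over every completion $k_v$ but none over $k$. By the theorem of Hasse and Minkowski, no conic does so. Classical counterexamples among non-singular plane curves over $\Q$ are the cubic $3X^3+4Y^3=5Z^3$ of Selmer \cite{Selmer} and a quintic of Fujiwara \cite{Fujiwara}. Algebraic families were found by Colliot-Th\'el\`ene and Poonen \cite{CTP,Poonen_family} in degree $3$, and by Nguyen \cite{Nguyen_AMS,Nguyen_Tokyo} in many even degrees.

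For odd degrees, Hirakawa and Shimizu \cite[Theorem 1.1]{HS} constructed infinitely many geometrically non-isomorphic counterexamples over $\Q$ of the form
\begin{equation}\label{eq:HS}
 (X^3+P^{\iota}Y^3)\prod_{j=1}^{(n-3)/2}(b_j^2X^2+b_jc_jXY+c_j^2Y^2)=LZ^n .
\end{equation}
Here $P$ is $p$ or $2p$ for an odd prime $p$, the exponent $\iota\in\{1,2\}$ depends on the fundamental unit of $\Q(P^{1/3})$, and $n\geq5$ must be divisible by $p^\iota$. Hirakawa \cite{Hirakawa} then treated all odd $n\geq5$ and all even $n\geq8$ by similar equations. Together with earlier work, this gives infinitely many counterexamples over $\Q$ in each degree $n\geq3$. More recently, Kraus \cite{Kraus} proved that infinitely many twists of the Fermat curve of any odd prime degree are counterexamples. Over other global fields, curves violating the principle were constructed by Poonen \cite{Poonen_global}, Wu \cite{Wu}, and Huang and Liang \cite{HL}.

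The plane curves of degree $n$ are parametrized by $\PP^{N-1}$, where
\[
 N=\frac{(n+1)(n+2)}{2}.
\]
We define the height $H(C)=\prod_v\max_i|a_i|_v$ of a curve $C$ by means of its coefficients $a_i$ and the normalized absolute values of $k$. The number of all curves with $H(C)\leq B$ has order $B^N$. The counterexamples of \cite{HS,Hirakawa,Kraus} fill a very small part of this space. They all have the shape $f(X,Y)=LZ^n$, so they have a geometric automorphism of order $n$, and only $O(B^{n+2})$ of them have height at most $B$. The same shape arises if one pulls back the hyperelliptic counterexamples of Bhargava, Gross and Wang \cite{BGW} for even $n$. In contrast, Poonen and Voloch \cite{PV} proved that a positive proportion of plane curves of degree $n\geq 3$ over $\Q$ are everywhere locally soluble, and they conjectured that for $n\geq4$ almost none has a rational point. For $n=3$, Bhargava \cite{Bhargava} proved that a positive proportion are counterexamples.

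Our main theorem produces counterexamples in every part of $\PP^{N-1}$ which local solubility allows. Recall that the \emph{index} of a curve is the greatest common divisor of the degrees of its closed points. For a plane curve of degree $n$, it divides $n$.

\begin{theorem}\label{main}
Let $k$ be a global field, $n\geq3$ an integer, and $S$ a finite set of places of $k$. For each $v\in S$, let $C_v$ be a non-singular plane curve of degree $n$ over $k_v$ with $C_v(k_v)\neq\emptyset$, and let $U_v$ be a neighbourhood of $C_v$ in $\PP^{N-1}(k_v)$. Let $\cH$ be the set of non-singular plane curves of degree $n$ over $k$ which lie in every $U_v$ and violate the local-global principle.
\begin{enumerate}
\item The set $\cH$ is infinite. If $n\geq4$, then
\[
 \#\{C\in\cH\mid H(C)\leq B\}\gg B^{N-n}\qquad(B\to\infty).
\]
\item Suppose that each $C_v$ has $n$ distinct collinear $k_v$-rational points; this is automatic if $n=3$. Then, for every divisor $d>1$ of $n$,
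\[
 \#\{C\in\cH\mid C\text{ has index }d,\ H(C)\leq B\}\gg B^{N-2n+2}\qquad(B\to\infty).
\]
\end{enumerate}
The implied constants depend on all the data except $B$.
\end{theorem}

The characteristic of $k$ is arbitrary, and $S$ may be empty. For $d=n$ we obtain the strongest possible failure in terms of degrees: an everywhere locally soluble curve which has no point over any extension of degree less than $n$. Individual plane quartics of index $2$ or $4$, larger than all their local indices, were found by Bruin and Creutz \cite{BC}.

\begin{corollary}\label{cor}
Let $k$ be a global field, $n\geq3$, and $d>1$ a divisor of $n$. Let $\cH_d$ be the set of everywhere locally soluble non-singular plane curves of degree $n$ and index $d$ over $k$.
\begin{enumerate}
\item The set $\cH_d$ is Zariski dense in $\PP^{N-1}$. For each $C\in\cH_d$, the Tate--Shafarevich group of the Jacobian $J$ of $C$ has an element of order $d$.
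\item If $k$ is a number field, then $\cH_d$ is not thin in the sense of Serre, and the curves in $\cH_d$ with $\End(J_{\bar k})=\Z$ are still Zariski dense.
\end{enumerate}
\end{corollary}

Zariski density of counterexamples was proved for cubic surfaces by Elsenhans and Jahnel \cite{EJ}, and for quartic del Pezzo surfaces by Jahnel and Schindler \cite{JS}. We know of no earlier result of this kind for plane curves of degree $n\geq4$. Geometrically simple abelian varieties over $\Q$ whose Tate--Shafarevich groups have an element of any given prime order were constructed by Shnidman and Weiss \cite{SW}.

The exponent $N-n=(n^2+n+2)/2$ is $(1-O(1/n))N$. We do not reach the exponent $N$ predicted by Poonen and Voloch, and for $k=\Q$, $n=3$ our count is weaker than Bhargava's. We also do not know whether the collinearity hypothesis in (2) can be removed.

The key observation is that it suffices to impose a condition along a single conic $D=0$, namely that the equation of the curve restricts there to a norm from a cyclic extension $K/k$. Such a curve carries a cyclic algebra whose local invariants we can prescribe, and we obtain a Brauer--Manin obstruction. A smooth conic gives (1), and a pair of lines gives (2). The use of cyclic norm forms goes back to the cubic surfaces of Swinnerton-Dyer \cite{SD} and Mordell \cite{Mordell}, and it is also the basis of \cite{EJ}. The count uses Ekedahl's sieve \cite{Ekedahl}, as does the work of Poonen and Voloch.

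In \S2 we give a sufficient condition for our curves to violate the local-global principle. In \S3 we generate parameters which satisfy it, and in \S4 we deduce Theorem \ref{main} and Corollary \ref{cor}. In \S5 we give examples over $\Q$, including one formula for all odd $n\geq5$.

\section{Construction from norm forms}

For a non-archimedean place $v$, we denote by $\cO_v$, $\F_v$ and $q_v$ the valuation ring, the residue field and its cardinality. Fix a cyclic extension $K=k(\theta)$ of degree $d\geq2$ with Galois group $\Gamma$. We write $\Nm$ for the norm of $K/k$, extended to polynomials and to any extension of scalars. Let $\rho_v\colon k_v^\times\to\Gamma$ be the local reciprocity map. Its image is the decomposition group at $v$, and its kernel is the open subgroup of norms from $Kk_v$. We have
\begin{equation}\label{eq:rec}
 \prod_v\rho_v(a)=1\qquad(a\in k^\times).
\end{equation}

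We treat two types of curves simultaneously.

\medskip\noindent
\textbf{Type I} ($n\geq4$, $d=2$). Set $D=\delta=XZ-Y^2$ and $r=1$. Let $g=g_1$ be a binary form of degree $n$ in $s,t$ with coefficients in $K$. Let $R(g)$ be the unique ternary form of degree $n$, of degree at most $1$ in $Y$, such that
\[
 R(g)(s^2,st,t^2)=\Nm g .
\]

\noindent
\textbf{Type II} ($n\geq3$, $d\mid n$). Set $D=XY$, $\delta=X/Y$ and $r=n/d$. Let $g=(g_1,\dots,g_r)$ be a tuple of linear forms in $X,Y,Z$ with coefficients in $K$, and set
\[
 R(g)=\Nm(g_1\cdots g_r).
\]

In both types, a \emph{parameter} is a pair $x=(g,G)$, where $G$ is a ternary form of degree $n-2$ with coefficients in $k$. It defines the curve
\[
 C_x\colon\quad F_x:=R(g)+D\cdot G=0 .
\]
We expand the coefficients of $g$ in the basis $1,\theta,\dots,\theta^{d-1}$. Then the parameters form an affine space $\cW$ over $k$ of dimension $M=m+n(n-1)/2$, where $m$ is the number of coordinates of $g$. The form $R(g)$ is homogeneous of degree $e=rd$ in these coordinates. Explicitly,
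\[
 (m,e)=(2n+2,\,2)\ \text{ in Type I},\qquad (m,e)=(3n,\,n)\ \text{ in Type II}.
\]
The \emph{scaling} $(g,G)\mapsto(\lambda g,\lambda^eG)$ multiplies $F_x$ by $\lambda^e$, so it does not change $C_x$.

Let $\Sigma$ be a non-empty finite set of places which contains the archimedean places and the places with $q_v<n^4$. We also require that, outside $\Sigma$, the element $\theta$ is integral and its discriminant is a unit. Then $K/k$ is unramified outside $\Sigma$, and $x\mapsto F_x$ is defined over the ring $\cO_\Sigma$ of $\Sigma$-integers. For $v\notin\Sigma$, we call $x\in\cW(\cO_v)$ \emph{good at $v$} if the reduction of $F_x$ is non-zero, is absolutely irreducible, and has no geometric singular point on $D=0$.

Let $v$ be any place. A \emph{test field} at $v$ is a finite extension $E$ of $k_v$ into which $K$ does not embed over $k$; in Type I we require in addition that $E=k_v$. For $c\in k_v^\times$ and $x\in\cW(k_v)$, consider the following condition.
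\begin{itemize}
\item[$(*)_c$] For every test field $E$ at $v$ and every $P\in C_x(E)$, we have $D(P)\neq0$ and
\[
 \rho_v\bigl(\N_{E/k_v}\delta(P)\bigr)=\rho_v(c)^{[E:k_v]} .
\]
\end{itemize}
In Type I, $\delta(P)$ is defined only up to squares, which $\rho_v$ kills. The condition is vacuous if $v$ splits completely in $K$.

\begin{proposition}\label{recipe}
Let $w\in\Sigma$ and $c\in k_w^\times$ be such that $\rho_w(c)$ generates $\Gamma$. Suppose that $x\in\cW(\cO_\Sigma)$ satisfies the following conditions.
\begin{enumerate}
\item $C_x$ is non-singular, and $C_x(k_v)\neq\emptyset$ for every $v\in\Sigma$.
\item $(*)_c$ holds at $w$, and $(*)_1$ holds at every other place of $\Sigma$.
\item $x$ is good at every $v\notin\Sigma$.
\end{enumerate}
Then $C_x$ violates the local-global principle. In Type II, its index is $d$.
\end{proposition}

We prove the local and the global assertions separately.

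\begin{lemma}[local solubility]\label{local}
An absolutely irreducible plane curve of degree $n$ over $\F_q$, where $q\geq n^4$, has a non-singular $\F_q$-point. In particular, $C_x(k_v)\neq\emptyset$ if $x$ is good at $v\notin\Sigma$.
\end{lemma}

\begin{proof}
By the Weil bound for singular curves \cite{AP}, the curve has at least $q+1-(n-1)(n-2)\sqrt q>n^2$ rational points. At most $(n-1)(n-2)/2$ of them are singular. The second assertion follows by Hensel's lemma.
\end{proof}

\begin{lemma}[global unsolubility]\label{global}
Under the hypotheses of Proposition \ref{recipe}, we have $C_x(k)=\emptyset$. In Type II, the index of $C_x$ is $d$.
\end{lemma}

\begin{proof}
Let $P$ be a closed point of $C_x$ with residue field $k'$. In Type I, assume that $k'=k$. We shall show that $d$ divides $[k':k]$; in Type I this is a contradiction.

Suppose first that $D(P)=0$. By $(*)_c$, no completion of $k'$ above $w$ is a test field. Hence each of them contains $Kk_w$, which has degree $d$ over $k_w$. Summing the local degrees, we get $d\mid[k':k]$.

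Now suppose that $D(P)\neq0$. Let $E$ be a completion of $k'$ above a place $v$ of $k$. We claim that
\begin{equation}\label{eq:symbol}
 \rho_v\bigl(\N_{E/k_v}\delta(P)\bigr)=
 \begin{cases}\rho_w(c)^{[E:k_w]}&\text{if }v=w,\\ 1&\text{if }v\neq w.\end{cases}
\end{equation}
If $K$ embeds into $E$, then $\rho_v\circ\N_{E/k_v}$ is trivial, and both sides are $1$. If it does not and $v\in\Sigma$, then \eqref{eq:symbol} is hypothesis (2). It remains to treat $v\notin\Sigma$ when $KE/E$ has degree $f\geq2$. This extension is unramified, so it suffices to show that $f$ divides $\ord_E\delta(P)$. Indeed, $\delta(P)$ is then a norm from $KE$.

Choose integral coordinates for $P$, one of which is $1$, and let $\bar P$ be the reduction. If $D(P)$ is a unit, then so is $\delta(P)$. Assume therefore that $D(\bar P)=0$. In an affine chart containing $\bar P$, we can write
\[
 F_x=\Nm h+D\cdot G',
\]
where $h$ has coefficients in $\cO_\Sigma[\theta]$ and $G'$ has coefficients in $\cO_\Sigma$. In Type II, we take $h=g_1\cdots g_r$. In Type I, $\bar P$ lies in the chart $X=1$ or in the chart $Z=1$, and we take $h=g(1,Y)$ or $h=g(Y,1)$ accordingly.

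The subgroup $\Gal(KE/E)$ of $\Gamma$ acts freely on the index set of the product $\Nm h=\prod_{\tau\in\Gamma}h^\tau$, and the valuation of $h^\tau(P)$ is constant on each orbit. This has two consequences. First, $f$ divides $\ord_E(\Nm h)(P)$ if $(\Nm h)(P)\neq0$. Secondly, since $\Nm h$ vanishes at $\bar P$, at least $f\geq2$ of its factors do, so its reduction vanishes to order at least $2$ at $\bar P$.

Since $x$ is good, the reduction of $F_x$ vanishes to order exactly $1$ at $\bar P$. Hence the same is true of $D\cdot G'$. It follows that $G'(P)$ is a unit and, in Type II, that only one of $X$ and $Y$ vanishes at $\bar P$. Therefore
\[
 \pm\ord_E\delta(P)=\ord_ED(P)=\ord_E(\Nm h)(P)\equiv0\pmod f .
\]
This proves \eqref{eq:symbol}.

Applying \eqref{eq:rec} to $\N_{k'/k}\delta(P)$, we obtain $\rho_w(c)^{[k':k]}=1$, so $d\mid[k':k]$. Finally, in Type II, the curve has a $K$-rational point on $X=g_1=0$. Hence its index is exactly $d$.
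\end{proof}

Proposition \ref{recipe} follows from Lemmas \ref{local} and \ref{global}.

\section{Generation of the parameters}

We need parameters with three kinds of behaviour: they should approximate the given curves at the places of $S$, satisfy $(*)$ at the other places of $\Sigma$, and be good elsewhere. We take these in turn.

\subsection{Approximation of given curves}

\begin{lemma}\label{approx}
For each $v$ in a finite set $S$, let $C_v$ be a plane curve of degree $n$ over $k_v$. In Type II, suppose that some line over $k_v$ meets $C_v$ in exactly $n$ points, all $k_v$-rational. Then there is a linear change of coordinates over $k$ after which the following holds. For every $K$ in which the places of $S$ split completely, and for every $v\in S$, we have $C_v=C_x$ for some $x\in\cW(k_v)$.
\end{lemma}

\begin{proof}
Let $F_v$ be an equation of $C_v$. Note that $K\otimes k_v\cong k_v^d$.

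In Type I, choose coordinates over $k$ such that $a_v:=F_v(0,1,0)\neq0$ for all $v\in S$. Then
\[
 F_v(\epsilon s^2,st,\epsilon t^2)\longrightarrow a_vs^nt^n\qquad(\epsilon\to0).
\]
The multiplication map on pairs of binary forms of degree $n$ has surjective differential at $(a_vs^n,t^n)$. By the implicit function theorem, every form near $a_vs^nt^n$ is a product of two forms of degree $n$ over $k_v$, that is, a norm from $K\otimes k_v$. Take $\epsilon\in k^\times$ sufficiently small at all $v\in S$, and replace $F_v$ by $F_v(\epsilon X,Y,\epsilon Z)$. Then $F_v(s^2,st,t^2)=\Nm g$ for some $g$, so $F_v-R(g)$ is divisible by $D$.

In Type II, the lines with the stated property form a non-empty open set in the dual plane over $k_v$. By weak approximation, there are two distinct lines over $k$ which have this property for all $v\in S$ and whose intersection lies on no $C_v$. Choose coordinates in which they are $X=0$ and $Y=0$, and scale $F_v$ so that $F_v(0,0,1)=1$. Then
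\[
 F_v(X,0,Z)=\prod_{i=1}^n(a_iX+Z),\qquad F_v(0,Y,Z)=\prod_{i=1}^n(b_iY+Z)
\]
with $a_i,b_i\in k_v$. Hence $F_v-\prod_i(a_iX+b_iY+Z)$ is divisible by $XY$. Grouping these $n$ linear factors into $r$ groups of $d$, we see that their product is of the form $R(g)$.
\end{proof}

\subsection{Prescribed norm residue symbols}

The idea is to concentrate all the relevant points of the curve near a single point.

\begin{lemma}\label{symbols}
Let $v$ be non-archimedean and $c\in k_v^\times$. Then there is a non-empty open subset of $\cW(k_v)$ every element $x$ of which satisfies $(*)_c$ and $C_x(k_v)\neq\emptyset$.
\end{lemma}

\begin{proof}
We use the coordinates
\[
 (X_0,X_1,X_2)=\begin{cases}(Z,\ X-cZ,\ Y)&\text{in Type I},\\ (Y,\ X-cY,\ Z)&\text{in Type II}.\end{cases}
\]
At the point $P_0=(1,0,0)$ in these coordinates, we have $D=\delta=c$. Set $L=X_2-\theta X_1$.

\emph{Step 1: a degenerate curve.} If $d\mid n$, set $F_0=(\Nm L)^{n/d}$. This is of the form $F_x$ in either type.

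Otherwise we are in Type I and $n\geq5$ is odd. Let $k_v(\alpha)$ be the unramified cubic extension of $k_v$, and choose $\gamma\in K$ with $\Tr_{K/k}\gamma\neq0$. Set
\[
 \Lambda=\N_{k_v(\alpha)/k_v}\bigl(X-\alpha\Tr_{K/k}(\gamma)Y+\alpha^2\Nm(\gamma)Z\bigr),\qquad F_0=(\Nm L)^{(n-3)/2}\Lambda .
\]
The cubic form $\Lambda$ has no non-trivial zero over $k_v$, since $1,\alpha,\alpha^2$ are linearly independent. Moreover, $\Lambda(s^2,st,t^2)$ is the norm of $s-\alpha\gamma t$ from $K\otimes k_v(\alpha)$ to $k_v$. Hence it is the norm of a binary cubic form over $K\otimes k_v$, and again $F_0$ is of the form $F_x$.

In all cases $\Nm L$ divides $F_0$, so $P_0$ is a singular point of $F_0=0$.

\emph{Step 2: the condition $(*)_c$.} Extend $|\cdot|_v$ to an algebraic closure of $k_v$. Let $E$ be a test field, and let $\theta'$ be any conjugate of $\theta$ over $k$. Then $\theta'\notin E$. By Krasner's lemma, for every $\beta\in E$, the distance $|\beta-\theta'|_v$ is at least the minimal distance between two distinct conjugates of $\theta$. Therefore
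\[
 |t_2-\theta't_1|_v\gg\max(|t_1|_v,|t_2|_v)\qquad(t_1,t_2\in E),
\]
with a constant independent of $E$. Let $P=(t_0,t_1,t_2)\in E^3$ with $\max_i|t_i|_v=1$. When $\Lambda$ occurs, we have $E=k_v$, and $|\Lambda(P)|_v\gg1$ by compactness. Thus, in all cases,
\[
 |F_0(P)|_v\gg\max(|t_1|_v,|t_2|_v)^n
\]
uniformly in $E$ and $P$.

If $F(P)=0$ for some form $F$ of degree $n$, then $|F_0(P)|_v$ is at most the largest absolute value of a coefficient of $F-F_0$. So, as $F$ tends to $F_0$, the zeros of $F$ over all test fields tend uniformly to $P_0$. Normalizing such a zero by $t_0=1$, we have $D(P)\neq0$ and $\delta(P)=cu$, where $|u-1|_v$ is uniformly small. Since $|\N_{E/k_v}u-1|_v\leq|u-1|_v$ and $\ker\rho_v$ is open, $(*)_c$ holds whenever $F_x$ lies in a suitable open neighbourhood $V$ of $F_0$.

\emph{Step 3: solubility.} For small $a\in k_v^\times$, the form $F_0+aDX_2X_0^{n-3}$ lies in $V$, is of the form $F_x$, and has a non-singular zero at $P_0$. By the implicit function theorem, all nearby forms have a non-trivial zero over $k_v$. Hence a small neighbourhood of this parameter has the required properties.
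\end{proof}

\subsection{Counting good parameters}

\begin{proposition}\label{count}
Suppose that $\Sigma$ is sufficiently large, in terms of $n$ and $\theta$. For each $v\in\Sigma$, let $\Omega_v\subset\cW(k_v)$ be a non-empty open set stable under scaling. Consider the parameters $x\in\cW(\cO_\Sigma)$ which lie in $\Omega_v$ for all $v\in\Sigma$ and are good at all $v\notin\Sigma$. They define
\[
 \gg B^{\,m/e+n(n-1)/2}
\]
distinct curves $C_x$ of height at most $B$.
\end{proposition}

The proof uses two lemmas. Over $\bar k$, the datum $g$ becomes a tuple of $e$ independent forms $\varphi_1,\dots,\varphi_e$, namely the conjugates of the $g_j$. The restriction of $F_x$ to the conic $D=0$ is their product. Let $\cW^\circ\subset\cW_{\bar k}$ be the following open set. In Type I, we require $\varphi_1\varphi_2\neq0$. In Type II, we require that no $\varphi_i$ is a scalar multiple of $X$ or of $Y$, and that at most one $\varphi_i$ vanishes at $(0,0,1)$. The complement of $\cW^\circ$ has codimension at least $2$.

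\begin{lemma}\label{geometry}
\leavevmode
\begin{enumerate}
\item For a given curve $C$, the tuples $(\varphi_i)$ of the parameters $x\in\cW^\circ$ with $C_x=C$ fall into $O_n(1)$ classes under $(\varphi_i)\mapsto(u_i\varphi_i)$, $u_i\in\bar k^\times$. Moreover, such an $x$ is determined by $C$ and $g$.
\item There is a closed subscheme $\cZ$ of $\cW$ over $\cO_\Sigma$, whose generic fibre has codimension at least $2$, such that $x$ is good at $v\notin\Sigma$ if and only if its reduction lies outside $\cZ(\F_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each component of $D=0$ is a projective line. By unique factorization of binary forms, $C$ determines the restrictions of the $\varphi_i$ to these components up to scalars, within $O_n(1)$ possibilities. This settles Type I. In Type II, let $u_i$ and $u_i'$ be the scalars which relate two such tuples on the two lines. Then $\prod u_i=\prod u_i'$, and $u_i=u_i'$ whenever $\varphi_i(0,0,1)\neq0$. Thus $u_i=u_i'$ for at least $n-1$ indices, and hence for all. Finally, $R(g)$ is not divisible by $D$, so $C$ and $g$ determine $F_x$, and then $G$.

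(2) In the affine space $\A^N$ of forms, the forms which are zero, reducible, or singular at a point of $D=0$ make up a closed subset defined over $\Z$. Let $\cZ$ be its preimage under $x\mapsto F_x$.

Over $\bar k$, the products of two forms of positive degrees $a$ and $n-a$ have codimension $a(n-a)\geq2$ in $\A^N$. Being singular at a given point imposes three independent linear conditions, so being singular somewhere on $D=0$ has codimension at least $2$. By (1), each fibre of $x\mapsto F_x$ on $\cW^\circ$ is a finite union of orbits of the torus $\prod u_i=1$. So it has dimension at most $e-1=M-N$. Therefore $\cZ_{\bar k}\cap\cW^\circ$ has dimension at most $M-2$, and the assertion follows.
\end{proof}

The next lemma is a version of Ekedahl's sieve \cite{Ekedahl}. Since we need unequal weights and arbitrary global fields, we include the proof, which follows the usual induction (cf.\ \cite{Poonen_squarefree}).

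\begin{lemma}\label{sieve}
Let $\cZ\subset\A^M$ be a closed subscheme over $\cO_\Sigma$ whose generic fibre has codimension at least $2$. Suppose that $\cZ(\F_v)\neq\F_v^M$ for all $v\notin\Sigma$. Fix positive integers $e_1,\dots,e_M$. For each $v\in\Sigma$, fix closed balls $I_{1,v},\dots,I_{M,v}\subset k_v$ of positive radius and an element $\lambda_v\in k_v$ with $|\lambda_v|_v>1$. For $j\geq1$, set
\[
 T=\prod_{v\in\Sigma}|\lambda_v|_v^{\,j},\qquad
 A_i=\{a\in\cO_\Sigma\mid a\in\lambda_v^{je_i}I_{i,v}\ \text{for all }v\in\Sigma\}.
\]
Then, as $j\to\infty$, there are $\gg T^{e_1+\dots+e_M}$ points of $A_1\times\dots\times A_M$ whose reductions lie outside $\cZ(\F_v)$ for all $v\notin\Sigma$.
\end{lemma}

\begin{proof}
Every non-zero ideal of $\cO_\Sigma$ is a cocompact lattice in $\prod_{v\in\Sigma}k_v$, and all the radii tend to infinity. Hence $\#A_i\asymp T^{e_i}$, and $A_i$ becomes equidistributed modulo every fixed non-zero ideal. Choose $x$ uniformly at random in $\prod A_i$.

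For an id\`ele $\alpha$, there are $O(1+\prod_v|\alpha_v|_v)$ elements $a\in k$ with $|a|_v\leq|\alpha_v|_v$ for all $v$ (see \cite{AW}). Applying this to differences of elements of $A_i$, we find that
\begin{equation}\label{eq:class}
 \mathrm{Prob}(x_i\text{ lies in a given residue class modulo }v)\ll\frac1{q_v}+\frac1T
\end{equation}
uniformly in $v\notin\Sigma$. Call $v\notin\Sigma$ \emph{bad} if $x$ reduces into $\cZ(\F_v)$.

We have $\#\cZ(\F_v)\ll q_v^{M-2}$. So the product $\kappa=\prod_{v\notin\Sigma}(1-q_v^{-M}\#\cZ(\F_v))$ is positive. For fixed $Q$, the probability that no $v$ with $q_v\leq Q$ is bad is at least $\kappa-o(1)$. By \eqref{eq:class}, the probability that some $v$ with $Q<q_v\leq T$ is bad is $O(\sum_{q_v>Q}q_v^{-2})$, which is less than $\kappa/2$ for large $Q$.

It remains to show that the probability of a bad place with $q_v>T$ is $O(1/T)$. We prove this by induction on $M$, using only the hypothesis on the codimension. If $M\leq1$, the generic fibre is empty, and only finitely many places can be bad.

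Let $M\geq2$ and write $x=(x',x_M)$. Regard generators of the ideal of $\cZ$ as polynomials in $x_M$, and let $\cZ'\subset\A^{M-1}$ be defined by all their coefficients. Since $\cZ'\times\A^1\subset\cZ$, the induction hypothesis applies to $\cZ'$. Since the generic fibre of $\cZ$ has dimension at most $M-2$, the ideal of $\cZ$ contains a non-zero polynomial $f$ in $x'$ alone. Outside an event of probability $O(1/T)$, we have $f(x')\neq0$, and $x'$ reduces into $\cZ'$ at no place with $q_v>T$.

Fix such an $x'$. A bad place must divide $f(x')$, and $\prod_{v\in\Sigma}|f(x')|_v\leq T^{O(1)}$. Hence there are only $O(1)$ candidates with $q_v>T$. Each of them is bad for only $O(1)$ residue classes of $x_M$, and \eqref{eq:class} completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Let $\cZ$ be as in Lemma \ref{geometry}. For large $\Sigma$, we have $\cZ(\F_v)\neq\cW(\F_v)$ for all $v\notin\Sigma$. The complement of $\cW^\circ$ is nowhere dense in $\cW(k_v)$. So, for each $v\in\Sigma$, we can choose a product of closed balls $\prod_iI_{i,v}$ inside $\Omega_v\cap\cW^\circ$. Apply Lemma \ref{sieve} with weight $1$ for the coordinates of $g$ and weight $e$ for those of $G$. We obtain $\gg T^{m+en(n-1)/2}$ parameters of the required kind. The coefficients of $F_x$ are $\Sigma$-integral and are $O(|\lambda_v|_v^{je})$ at $v\in\Sigma$. Hence $H(C_x)\ll T^e$.

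We claim that each curve arises from only $O(1)$ of these parameters. By Lemma \ref{geometry}(1), it suffices to consider two of them with $g_i'=u_ig_i$ and $u_i\in K^\times$ for $1\leq i\leq r$, and to confine the $u_i$ to a fixed finite set. At a place of $K$ not above $\Sigma$, neither $g_i$ nor $g_i'$ reduces to zero, since otherwise the corresponding ternary form would reduce to a multiple of $D$. So $u_i$ is a unit there. At a place above $v\in\Sigma$, both $\lambda_v^{-j}g_i$ and $\lambda_v^{-j}g_i'$ lie in a fixed compact set of non-zero forms. So $u_i$ is bounded there. Only finitely many elements of $K$ satisfy these conditions, which proves the claim.

Since $T$ runs through a geometric progression, we may choose it with $T^e\asymp B$ and all the heights at most $B$. This gives the stated bound.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
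First, a non-singular cubic $C_v$ with a $k_v$-point $P$ has three distinct collinear $k_v$-points. Indeed, $C_v(k_v)$ is infinite, and the projection from $P$ is a separable double cover of $\PP^1$. So the line through $P$ and $P'$ is transversal to $C_v$ for all but finitely many $P'\in C_v(k_v)$. Thus (1) for $n=3$ follows from (2). We prove (1) for $n\geq4$ with Type I, and (2) with Type II.

Enlarge $S$ so that it is non-empty and contains the archimedean places. At each new place, take for $C_v$ any non-singular curve with $n$ distinct collinear $k_v$-points. Shrink each $U_v$ to an open set of non-singular curves which have $k_v$-points. Make the change of coordinates of Lemma \ref{approx}; it changes heights by a bounded factor.

Choose a non-archimedean place $w\notin S$. There is a cyclic extension $K/k$ of degree $d$ (with $d=2$ in Type I) whose local degree is $1$ at every place of $S$ and $d$ at $w$. This is the form of the Grunwald--Wang theorem which prescribes only the local degrees, and which has no exceptional case \cite[Ch.\ X, \S2]{AT}. Choose $c\in k_w^\times$ such that $\rho_w(c)$ generates $\Gamma$. Take $\Sigma\supset S\cup\{w\}$ as in \S2 and Proposition \ref{count}.

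For $v\in S$, let $\Omega_v$ be the set of $x$ with $F_x\neq0$ and $C_x\in U_v$. It is open, and it is non-empty by Lemma \ref{approx}. The condition $(*)_1$ is vacuous at these places. For $v\in\Sigma\setminus S$, let $\Omega_v$ be the open set of Lemma \ref{symbols}, for $c$ if $v=w$ and for $1$ otherwise. We may replace it by the union of its scalings, because its defining properties depend only on $C_x$.

Every parameter in Proposition \ref{count} now satisfies the hypotheses of Proposition \ref{recipe}. So it defines a curve in $\cH$, which has index $d$ in Type II. The exponent in Proposition \ref{count} is
\[
 n+1+\frac{n(n-1)}2=N-n\ \text{ in Type I},\qquad 3+\frac{n(n-1)}2=N-2n+2\ \text{ in Type II}.
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Fix a place $v$. The non-singular curves with $n$ distinct collinear $k_v$-points form a non-empty open subset of $\PP^{N-1}(k_v)$. It remains non-empty after we remove any given hypersurface. Hence Theorem \ref{main}(2) gives the Zariski density.

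Let $C\in\cH_d$. The torsor $\Pic^1_C$ under $J$ is everywhere locally trivial. Its order is the least $i>0$ such that $\Pic^i_C(k)\neq\emptyset$. The obstruction to representing a point of $\Pic^i_C(k)$ by a $k$-rational divisor is a Brauer class of $k$. This class vanishes over every $k_v$, and hence vanishes. So the order equals the index $d$.

(2) We first show that, as $q\to\infty$, a random ternary form $F$ of degree $n$ over $\F_q$ has $n$ distinct rational zeros on some line with probability $1-O(1/q)$. Let two distinct lines meet at $P$, and condition on a non-zero value of $F(P)$. Then the two restrictions of $F$ are independent. Each of them has $n$ distinct rational zeros with probability $q^{-n}\binom qn=1/n!+O(1/q)$. Hence the proportion of such lines has mean $1/n!+O(1/q)$ and variance $O(1/q)$, and Chebyshev's inequality proves the claim. The form $F$ is also non-singular with probability $1-O(1/q)$.

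A thin subset of $\PP^{N-1}(k)$ is a finite union of sets $\Theta_i$ with the following property \cite[\S3.6]{Serre_Topics}: for some $c_i<1$ and infinitely many $v$, the reduction of $\Theta_i$ modulo $v$ has at most $c_iq_v^{N-1}$ elements. So there are distinct places $v_i$, and non-singular curves over $\F_{v_i}$ with $n$ distinct collinear rational points, which lie outside the reductions of the $\Theta_i$. Let $U_{v_i}$ be the set of lifts of the $i$-th curve. By Hensel's lemma, Theorem \ref{main}(2) applies, and it gives an element of $\cH_d$ outside $\bigcup\Theta_i$. Thus $\cH_d$ is not thin.

Finally, set $\mathfrak g=(n-1)(n-2)/2$ and fix a prime $\ell$. The monodromy group of the universal non-singular plane curve of degree $n$ has finite index in $\mathrm{Sp}_{2\mathfrak g}(\Z)$ \cite{Beauville}. Outside a thin set of curves, the Galois image on the Tate module $T_\ell J$ equals that of the generic member \cite[\S10.6]{Serre_MW}. It then contains an open subgroup of $\mathrm{Sp}_{2\mathfrak g}(\Z_\ell)$. Every geometric endomorphism of $J$ commutes with an open subgroup of the Galois image, so it is a scalar. After we remove this thin set, $\cH_d$ is still not thin, and in particular it is Zariski dense.
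\end{proof}

\section{Examples}

We illustrate the idea of Type I over $\Q$, with $K=\Q(i)$ and the conic $Q:=X^2+Y^2+Z^2=0$. The obstruction becomes the following elementary fact:
\begin{equation}\label{eq:odd}
 \text{$Q(x,y,z)$ does not divide $z^n$ if $x,y,z$ are odd integers with $\gcd(x,y,z)=1$.}
\end{equation}
Indeed, $Q(x,y,z)\equiv3\pmod4$ has a prime factor $p\equiv3\pmod4$. If $p$ divides $z$, then it divides $x^2+y^2$, and hence both $x$ and $y$.

\subsection{All odd degrees}

Unlike \eqref{eq:HS}, the following equation requires no search for prime values of polynomials and no computation of units.

\begin{proposition}\label{example}
Let $n\geq5$ be odd, and let $A$ be an odd integer divisible by all primes $p\equiv3\pmod 4$ with $p<n^4$. Let $G_1$ be any form of degree $n-3$ in the ideal $(X,Y)^2$ of $\Z[X,Y,Z]$. Set $W=X+Y+Z$ and
\[
 G=X^{n-2}+W^{n-5}\bigl(W^3+X^2W+(X+W)Z^2\bigr)+(A-1)Z^{n-2}+2ZG_1 .
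\]
Then the curve
\[
 Z^n=(X^2+Y^2+Z^2)\,G
\]
is non-singular and violates the local-global principle over $\Q$.
\end{proposition}

\begin{proof}
Set $F=Z^n-QG$. Modulo $2$, we have $Q=W^2$. The only geometric point of the reduction on $W=0$ is $(1:1:0)$, and $G$ does not vanish there. On the chart $W=1$, with coordinates $(x,z)=(X,Z)$, the reduction is
\[
 f=z^n+x^{n-2}+1+x^2+(x+1)z^2=0 .
\]
The derivatives $f_z=z^{n-1}$ and $f_x=x^{n-3}+z^2$ vanish together only at the origin, where $f=1$. So this affine curve is non-singular. Its only $\F_2$-point is $(x,z)=(1,1)$, that is, $(1:1:1)$.

\emph{Non-singularity.} A singular point $(x:y:z)$ over $\overline{\Q}_2$, written with primitive integral coordinates, must reduce to $(1:1:0)$. At this point $y$ and $G$ are units, $\ord z>0$, and $\ord Q=n\ord z$. From $F_Y=-2yG-QG_Y=0$, we get $n\ord z\leq\ord2$. Then the first term of $F_Z=nz^{n-1}-2zG-QG_Z$ has strictly smaller valuation than the other two. Hence $F_Z\neq0$, a contradiction.

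\emph{Global unsolubility.} A primitive integral solution is congruent to $(1,1,0)$ or $(1,1,1)$ modulo $2$. In the first case, $QG\equiv2\pmod4$, whereas $4\mid z^n$. The second case is excluded by \eqref{eq:odd}.

\emph{Local solubility.} There are real points because $n$ is odd, and the point $(1:1:1)$ modulo $2$ lifts to $\Q_2$. If $p\equiv1\pmod4$, then $(1:i:0)$ is a $\Q_p$-point. At $(0,0,1)$, we have $F=-A$ and $F_X-F_Y=-1$. So Hensel's lemma gives a $\Q_p$-point for every $p\mid A$.

It remains to treat $p\equiv3\pmod4$ with $p>n^4$. The imaginary part of
\[
 G(1,i,0)=1+(2i)^{(n-5)/2}(-1+3i)
\]
has no prime factor other than $2$ and $3$. So the reduction modulo $p$ is non-singular at $(1:\pm i:0)$. These two points are its only points on the conic $Q=0$, and each has intersection multiplicity $n$. Every geometric component meets the conic. Hence, if the reduction were reducible, it would have exactly two components, one through each point. By B\'ezout's theorem each would have degree $n/2$, which is impossible. So Lemma \ref{local} and Hensel's lemma give a $\Q_p$-point.
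\end{proof}

\subsection{Degree 4}

The same obstruction gives the counterexample
\[
 Z^4=(X^2+Y^2+Z^2)(3X^2+3XY+3Y^2-4Z^2).
\]
Again a primitive solution would be congruent to $(1,1,0)$ or $(1,1,1)$ modulo $2$, and both cases are excluded as above. The curve contains the points
\[
 (1:i:0),\qquad(1:1:\sqrt2),\qquad(1+\sqrt{-2}:1-\sqrt{-2}:1).
\]
So it has points over $\mathbb R$ and over $\Q_p$ for every odd $p$. The point $(1:1:1)$ is non-singular modulo $2$ and lifts to $\Q_2$. Finally, in terms of $(u,v,w)=((X+Y)^2,(X-Y)^2,Z^2)$, the equation becomes
\[
 (u+v+2w)(9u+3v-16w)=8w^2 .
\]
This is a non-singular conic which meets $uvw=0$ in six distinct points. Therefore the quartic is non-singular.

\end{document}
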